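# The Exact Asymptotic Worst-Case Risk of Maximum Likelihood Estimation of Entropy and Power Sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the worst-case squared error of the maximum likelihood estimator (MLE) of the Shannon entropy $H(P)$ and the power sums $F_\alpha(P)$, given $n$ samples from an alphabet of size $S$. Jiao, Venkat, Han, and Weissman characterized this risk up to constant factors that depend on the functional. We determine it up to a factor $1+o(1)$ as $n\to\infty$, uniformly over all $S\ge2$ and all $\alpha>0$, and we construct asymptotically least favorable distributions.

For entropy, the risk is asymptotic to $\kappa^2S^2/n^2+(\ln^2S)/(4n)$ when $S\to\infty$ and $n\ge\lambda^*S$, where $\kappa\approx0.5802$ and $\lambda^*\approx1.338$. A refined formula holds for every $S$ with relative error $O(n^{-1/4}\ln n)$. For power sums, the maximal squared bias and the maximal variance do not in general add, and we compute their exact trade-off. We also find the exact asymptotic risk of the Miller–Madow estimator when $S=o(n)$.

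## I. Introduction

The Shannon entropy and the power sums of a distribution $P=(p_1,\dots,p_S)$,
$$H(P)=-\sum_{i=1}^Sp_i\ln p_i,\qquad F_\alpha(P)=\sum_{i=1}^Sp_i^\alpha\quad(\alpha>0),\tag{1}$$
are basic measures of uncertainty and diversity. When $P$ is unknown, they are most often estimated by evaluating them at the empirical distribution $P_n$ of $n$ independent samples. This is the MLE.

Classical asymptotics describe the MLE at a fixed $P$ on a fixed alphabet. They do not describe its worst case, because the least favorable distribution moves with $n$ and $S$. After work of Paninski [2], Jiao, Venkat, Han, and Weissman [1] proved that
$$\sup_P\mathbb E\big(H(P_n)-H(P)\big)^2\asymp\frac{S^2}{n^2}+\frac{\ln^2S}{n}\qquad(n\ge15S),\tag{2}$$
together with analogous results for each fixed $\alpha$. Wu and Yang [3] also obtained the order in (2). The minimax rates are known [3]–[5]. They improve on the MLE by a logarithmic factor in the sample size, so at realistic sample sizes the constants matter.

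This paper replaces $\asymp$ by asymptotic equality, with no relation assumed among $n$, $S$ and $\alpha$. The obstacle is that different distributions maximize the bias and the variance. For $1/2<\alpha<1$ the two compete for the symbols of the alphabet, and for $1<\alpha\le3/2$ they compete for probability mass. For entropy, both can be nearly maximized at once.

Several ingredients have precedents.

- The Poisson description of the entropy bias when $n\asymp S$, and the use of the Efron–Stein inequality, appear in [2]. Negative association is used for the variance in [1].
- Braess and Sauer [6] analyzed the bias of a single symbol through Bernstein polynomials. The Poisson bias function for entropy is half the mean Poisson deviance, which Kaastra [7] evaluated numerically.
- Reeb and Wolf [8] found the maximal variance of $\ln p_Z$ for $Z\sim P$. Part 1 of our Lemma 3 extends their Lagrange multiplier argument to all $\alpha>1/2$.
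- For entropy, Mardia et al. [9] bounded the variance of the nonlinear part of the error by $O(S/n^2)$.

Han, Jiao, and Weissman [10] found the order of the risk under an entropy constraint. Hashino and Tsukuda [11] found the exact bias asymptotics at a fixed regularly varying distribution. To our knowledge, the exact worst-case risk on growing alphabets has not been determined before.

Section II fixes notation and Section III states the results. Section IV presents the tools, and Sections V and VI prove the upper and lower bounds. The lemmas and corollaries are proved in the appendices.

## II. Preliminaries

Let $n,S\ge2$, and let $\mathcal M_S$ be the set of distributions on $S$ symbols, with zero masses allowed. Write $X_i$ for the count of symbol $i$, $\hat p_i=X_i/n$, and $\lambda_i=np_i$. We treat both functionals through the convex function
$$f(x)=\frac{x^\alpha-x}{\alpha-1}\quad(f(x)=x\ln x\text{ if }\alpha=1),\qquad T(P)=\sum_if(p_i).\tag{3}$$
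Put
$$r(P)=\mathbb E\big(T(P_n)-T(P)\big)^2,\qquad R_\alpha(S,n)=\sup_{P\in\mathcal M_S}r(P).$$
The worst-case risk of the MLE is $R_1(S,n)$ for $H$, and $(\alpha-1)^2R_\alpha(S,n)$ for $F_\alpha$. The bias $B(P)=\mathbb ET(P_n)-T(P)$ is nonnegative.

Let $d(y,x)=f(y)-f(x)-f'(x)(y-x)$ and $\ell(x)=f'(x)-1=\alpha\int_1^xu^{\alpha-2}du$. Then
$$d(ty,tx)=t^\alpha d(y,x),\qquad\ell(tx)=t^{\alpha-1}\ell(x)+\ell(t),\qquad|\ell(1/m)|=\alpha\int_1^mu^{-\alpha}du\quad(m\ge1).\tag{4}$$

Throughout, $N$ is Poisson with mean $\lambda$. For $\alpha\le2$, the bias is described by
$$\phi(\lambda)=\mathbb Ef(N)-f(\lambda),\qquad\beta(x)=\frac S{n^\alpha}\,\bar\phi\Big(\frac{nx}S\Big),\qquad\beta=\beta(1),\tag{5}$$
where $\bar\phi$ is the least concave majorant of $\phi$ on $[0,\infty)$. It is nondecreasing because $\phi\ge0$. For $\alpha\le1$, Lemma 4 shows that $\phi$ has a unique maximizer $\lambda_\alpha^*$ and that $\bar\phi(\lambda)=\phi(\lambda\wedge\lambda^*_\alpha)$. We write $\kappa_\alpha=\phi(\lambda^*_\alpha)$.

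For $\alpha>1/2$, the variance is described by $\sigma^2(P)=\mathsf{Var}_{Z\sim P}\,\ell(p_Z)$. For $k\ge2$ let $Q_{k,x}=(1-x,\frac x{k-1},\dots,\frac x{k-1})\in\mathcal M_k$, and put
$$V(k,x)=\sigma^2(Q_{k,x})=x(1-x)\Big[\ell(1-x)-\ell\Big(\frac x{k-1}\Big)\Big]^2,\qquad V(k)=\max_{0\le x\le1}V(k,x).\tag{6}$$
Set $V(1)=0$ for every $\alpha$. We also use $w_\alpha=\max_xx(1-x)^{2\alpha-1}=(2\alpha-1)^{2\alpha-1}/(2\alpha)^{2\alpha}$.

Two further functions are needed for small and large $\alpha$. With $\gamma=\alpha\wedge\frac12$, let
$$v(\lambda)=\frac{\mathsf{Var}(N^\gamma)}{(1-\gamma)^2},\qquad h_m(\lambda)=m^2\phi(\lambda)^2+mv(\lambda),\qquad A(m)=\max_{0\le\lambda\le n/S}h_m(\lambda),\tag{7}$$
$$\rho(t)=\sup_{\lambda\ge0}\mathbb E\big(e^{-tN}-e^{-t\lambda}\big)^2.\tag{8}$$

*Notation.* The letters $c,C$ denote positive absolute constants, $\mathsf{sd}$ is the standard deviation, and $a_n\sim b_n$ means $a_n/b_n\to1$. Decimal values are numerical evaluations and play no role in the proofs.

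## III. Main Results

### A. Estimating $F_\alpha(P)$

**Theorem 1.** Define $\mathcal R_\alpha(S,n)$ as follows.

1. For $\alpha\ge2$: $\quad\dfrac{2e}{\alpha}\,V(S)\,\rho(\alpha/n)$.
2. For $1<\alpha<2$: $\quad\displaystyle\max_{0\le x\le1}\Big\{\beta(x)^2+\frac{V(S,x)}n\Big\}$.
3. For $\frac12<\alpha\le1$: $\quad\displaystyle\max_{1\le k\le S}\Big\{\frac{A(S-k)}{n^{2\alpha}}+\frac{V(k)}n\Big\}$.
4. For $0<\alpha\le\frac12$: $\quad\dfrac{A(S-1)}{n^{2\alpha}}$.

Then
$$\lim_{n\to\infty}\ \sup_{\alpha>0}\ \sup_{S\ge2}\ \left|\frac{R_\alpha(S,n)}{\mathcal R_\alpha(S,n)}-1\right|=0.\tag{9}$$

In part 1, the expression is asymptotic to $V(S)/n$ whenever $\alpha=o(n)$. In part 2, $x$ is the mass placed outside one heavy symbol. In part 3, $k$ symbols produce the variance and the other $S-k$ produce the bias. For fixed $\alpha$, the formulas simplify.

**Corollary 1.** Fix $\alpha\ne1$, and let $S\to\infty$ and $n/S\to\infty$. For $\alpha<1$ put $b_\alpha=\max_\lambda(\lambda^\alpha-\mathbb EN^\alpha)$. The worst-case risk of $F_\alpha(P_n)$ is asymptotic to
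$$\begin{cases}
b_\alpha^2S^2/n^{2\alpha},&0<\alpha\le\frac12,\\[4pt]
\displaystyle\max_{0\le\theta\le1}\Big\{(1-\theta)^2\frac{b_\alpha^2S^2}{n^{2\alpha}}+\theta^{2-2\alpha}\frac{\alpha^2w_\alpha S^{2-2\alpha}}n\Big\},&\frac12<\alpha<1,\\[10pt]
\displaystyle\max_{0\le x\le1}\Big\{x^{2\alpha-2}\frac{\alpha^2(\alpha-1)^2S^{4-2\alpha}}{4n^2}+\frac{\alpha^2x(1-x)^{2\alpha-1}}n\Big\},&1<\alpha<\frac32,\\[10pt]
\alpha^2w_\alpha/n,&\alpha\ge\frac32.
\end{cases}$$

In the second line, $\theta=1$ is optimal as long as the ratio of the two coefficients is at most $\inf_{\theta<1}(1-\theta^{2-2\alpha})/(1-\theta)^2$, which is positive. Thus the maximal squared bias can be comparable to the variance and still leave the worst-case risk unchanged to first order. In the third line, the bounds of [1] do not always determine even the order of the risk.

**Corollary 2.** For fixed $\alpha>1$,
$$\sup_S\sup_{P\in\mathcal M_S}\mathbb E\big(F_\alpha(P_n)-F_\alpha(P)\big)^2\sim\begin{cases}n^{-2(\alpha-1)},&1<\alpha\le\frac32,\\ \alpha^2w_\alpha/n,&\alpha>\frac32.\end{cases}$$

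The constant therefore jumps at $\alpha=3/2$: it equals $1$ there and tends to $1/3$ as $\alpha\downarrow3/2$.

### B. Estimating $H(P)$

For $\alpha=1$ we have $\phi(\lambda)=\mathbb EN\ln N-\lambda\ln\lambda$. Write $\lambda^*=\lambda_1^*\approx1.338$ and $\kappa=\kappa_1\approx0.5802$, so that $\beta=\frac Sn\phi(\frac nS\wedge\lambda^*)$. In this case we also obtain a rate of convergence.

**Theorem 2.** For all $n,S\ge2$,
$$\beta-\frac9n\le\sup_{P\in\mathcal M_S}\big(H(P)-\mathbb EH(P_n)\big)\le\beta.$$
Moreover, uniformly in $S\ge2$,
$$R_1(S,n)=\big(1+O(n^{-1/4}\ln n)\big)\mathcal R^H,\qquad\mathcal R^H=\max_{1\le k\le S}\Big\{\Big(\beta-\Big(\kappa-\frac12\Big)\frac kn\Big)_+^2+\frac{V(k)}n\Big\}.\tag{10}$$

**Corollary 3.** Uniformly in $S\ge2$, $R_1(S,n)\sim\beta^2+V(S)/n$. In particular, if $S\to\infty$ and $n\ge\lambda^*S$, then
$$R_1(S,n)\sim\kappa^2\frac{S^2}{n^2}+\frac{\ln^2S}{4n}.$$

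The same analysis applies to additive corrections. The choice $z=1/2$ below is the Miller–Madow estimator [12].

**Corollary 4.** Fix $z\ge0$ and let $S=o(n)$. The worst-case risk of $H(P_n)+z(S-1)/n$ is asymptotic to
$$\max\{z,\kappa-z\}^2\,\frac{S^2}{n^2}+\frac{V(S)}n.$$

The best choice is thus $z=\kappa/2$. Table I compares the constants.

**Table I.** Leading constants for entropy when $S\to\infty$ and $n/S\to\infty$.

| | Coefficient of $S^2/n^2$ | Coefficient of $(\ln^2S)/n$ |
|---|---|---|
| MLE, upper bound [1, Thm. 3] | $1$ | $2$ |
| MLE, lower bound [1, Thm. 3] | $1/8$ | unspecified |
| MLE, exact | $\kappa^2\approx0.3366$ | $1/4$ |
| Miller–Madow, exact | $1/4$ | $1/4$ |
| $z=\kappa/2$, exact | $\kappa^2/4\approx0.0842$ | $1/4$ |

We do not claim a rate of convergence for $\alpha\ne1$, and we do not treat the Dirichlet estimators of [1].

## IV. Fundamental Ideas of the Analysis

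### A. Variance

We linearize only the frequent symbols. The linear term is centered so that it is uncorrelated with the contribution of the rare symbols.

**Lemma 1.** Let $\alpha\le2$. Let $J$ be a set of symbols with $\lambda_j\ge1$ for all $j\in J$, and let $I$ be its complement. Put $\tau=\sum_Jp_jf'(p_j)/P(J)$, with $\tau=1$ if $J=\emptyset$, and
$$\sigma_J^2=\sum_Jp_j(f'(p_j)-\tau)^2,\qquad\Lambda=1+\int_1^nu^{-\alpha}du.$$
Then $T(P_n)-T(P)=G+L+D$, where
$$G=\sum_I\big[f(\hat p_i)-f(p_i)-\tau(\hat p_i-p_i)\big],\quad L=\sum_J(f'(p_j)-\tau)(\hat p_j-p_j),\quad D=\sum_Jd(\hat p_j,p_j).$$
We have $\mathbb EL=\mathbb E[GL]=0$, $\mathbb EL^2=\sigma_J^2/n$, and
$$\mathsf{Var}\,G\le\frac{P(I)\Lambda^2}n,\qquad\mathsf{Var}\,D\le2\sum_J\mathbb E\,d(\hat p_j,p_j)^2\le8n^{-2\alpha}\sum_J\lambda_j^{2\alpha-2}.\tag{11}$$

Direct integration gives
$$n^{(1-\alpha)_+}\le\Lambda\le n^{(1-\alpha)_+}(1+\ln n),\qquad\Lambda\le\frac{n^{1-\alpha}}{1-\alpha}\quad\text{if }\alpha<1.\tag{12}$$
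Taking $J=\emptyset$ in Lemma 1 yields
$$\mathsf{Var}\,T(P_n)\le\Lambda^2/n.\tag{13}$$
Taking $J=\{j:\lambda_j>K\}$, for a *threshold* $K\ge1$, we have $P(I)\le KS/n$ and $\mathsf{Var}\,D\le8S\Lambda^2/n^2$. Hence
$$\big|\mathsf{sd}\,T(P_n)-\sigma_J/\sqrt n\big|\le4\sqrt{KS}\,\Lambda/n.\tag{14}$$
By (4), if the restriction of $P$ to $J$ is $qQ$ for a distribution $Q$, then $\sigma_J^2=q^{2\alpha-1}\sigma^2(Q)$.

**Lemma 2.** For $\alpha$ in a compact subset of $(1,\infty)$, $\mathsf{Var}\,T(P_n)=(\sigma^2(P)+o(1))/n$, uniformly in $\alpha$, $S$ and $P$.

**Lemma 3.** Let $\alpha>1/2$ and $k\ge2$.

1. The maximum of $\sigma^2$ over $\mathcal M_k$ is $V(k)$, attained at $Q_{k,x}$ for some $x\le1-1/k$. Hence $V$ is nondecreasing and $\sigma_J^2\le V(|J|)$.
2. If $\alpha\le2$, then $c\le V(2)\le16$ and
$$\Big|\sqrt{V(k,x)}-x^{\alpha-1/2}(1-x)^{1/2}\,\big|\ell\big(\tfrac1{k-1}\big)\big|\Big|\le\sqrt{V(2,x)}.$$
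In particular, $\sqrt{V(k)}=\sqrt{w_\alpha}\,|\ell(\frac1{k-1})|+O(1)$.
3. If $\alpha<1$ and $0<\eta<1/2$, then some $Q\in\mathcal M_k$ has all masses at least $\eta/k$ and satisfies $\sigma^2(Q)\ge(1-\eta)\big(1-(2\eta)^{1-\alpha}\big)^2V(k)$.

### B. Bias

**Lemma 4.** Let $\alpha\le2$.

1. We have $\phi(1)\ge1/e$ and $\phi(\lambda)\le(1\vee\lambda)^{\alpha-1}$. For $\lambda\ge1$, $|\phi(\lambda)-\frac\alpha2\lambda^{\alpha-1}|\le C\lambda^{\alpha-2}$.
2. If $\alpha>1$, then $(\alpha-1)\phi(\lambda)/\lambda$ is at most $1$ and tends to $1$ as $\lambda\to0$.
3. If $\alpha\le1$, then $\phi$ is concave and increasing up to a point $\lambda^*_\alpha$, and strictly decreasing after it. Hence $\bar\phi(\lambda)=\phi(\lambda\wedge\lambda_\alpha^*)$ and $1/2<\kappa\le1$. For $\alpha<1$, $\lambda^*_\alpha\le e^{1/(1-\alpha)}$.

By concavity $\bar\phi(\lambda)\ge(\lambda\wedge1)/e$. Together with the upper bounds in Lemma 4, this gives
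$$\frac{S\wedge n}{e\,n^\alpha}\le\beta\le\frac{2S}{n^{\alpha\wedge1}},\qquad\beta\le\frac{n^{1-\alpha}}{\alpha-1}\quad\text{if }\alpha>1.\tag{15}$$

The next lemma replaces binomial counts by Poisson counts, at a cost that does not depend on $S$.

**Lemma 5.** For $\alpha\le2$ and every $P$,
$$0\le n^{-\alpha}\sum_i\phi(\lambda_i)-B(P)\le8n^{-(\alpha\wedge1)}.$$
In particular, $B(P)\le\beta$ by Jensen's inequality.

### C. Lower bounds

The concave majorant can be nearly attained without using any heavy symbol.

**Lemma 6.** For each $\delta\in(0,1/2)$ there is a $K=K(\delta)$ with the following property. If $\alpha\le7/4$, $m$ is an integer, and $m\wedge M\ge K^2$, then there are $\mu_1,\dots,\mu_m\in[0,K(1\vee M/m)]$ with
$$\sum_i\mu_i=M,\qquad\sum_i\phi(\mu_i)\ge(1-\delta)\,m\,\bar\phi(M/m).$$

### D. Reduction to seven cases

Write $R=R_\alpha(S,n)$ and $\mathcal R=\mathcal R_\alpha(S,n)$. To prove (9), it suffices to show that every sequence $(n,\alpha,S)$ with $n\to\infty$ has a subsequence along which $R\sim\mathcal R$. We may therefore assume that $\alpha\to a\in[0,\infty]$, that $\alpha$ stays in one of the four ranges of Theorem 1, and that one of the cases below holds. When $\alpha\le1/2$, maxima over $k$ are restricted to $k=1$.

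**Lemma 7.** In each case, $\mathcal R$ is asymptotic to the entry in the last column.

| Case | Condition | Value of $\mathcal R$ |
|---|---|---|
| 1 | $a\le1$, $S\ge n^{2/3}$ | $\beta^2$ |
| 2 | $\frac12<a<\infty$ and $S$ constant, or $\frac32<a<\infty$ | $V(S)/n$ |
| 3 | $a\le\frac12$, $S$ constant | $\max_k\{n^{-2\alpha}A(S-k)+V(k)/n\}$ |
| 4 | $a<1$, $S\to\infty$, $S<n^{2/3}$ | $\max_k\{(1-k/S)^2\beta^2+V(k)/n\}$ |
| 5 | $a=1$, $S\to\infty$, $S<n^{2/3}$ | $\beta^2+\ell(1/S)^2/(4n)$ |
| 6 | $1<a\le\frac32$, $S\to\infty$ | $\max_x\{\beta(x)^2+\frac{\alpha^2}{(\alpha-1)^2}\frac{x(1-x)^{2\alpha-1}}n\}$ |
| 7 | $a=\infty$ | $\rho(\alpha/n)/(\alpha-1)^2$ |

In addition:

- In Case 1, $\Lambda^2/n=o(\beta^2)$.
- In Case 2, $\sup_PB(P)=o(n^{-1/2})$.
- In Cases 2, 5 and 6, $n\mathcal R$ is bounded away from zero. In Case 3, so is $n^{2\alpha}\mathcal R$.
- In Case 5, $V(S)\sim\ell(1/S)^2/4\to\infty$, $\beta(1/2)\sim\beta$, and $\ell(t/S)\sim\ell(1/S)$ for fixed $t>0$.

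In Cases 3 and 7 the error need not be asymptotically normal, and we use Poisson expansions of the risk.

**Lemma 8.** In Case 3, let $P$ depend on $n$. Suppose that $I,J$ is a fixed partition of the alphabet, with $\lambda_i$ bounded on $I$ and $\lambda_j\to\infty$ on $J$. Then
$$n^\alpha\sqrt{r(P)}=\Big[\Big(\sum_I\phi(\lambda_i)\Big)^2+\sum_Iv(\lambda_i)+n^{2\alpha-1}\sigma_J^2\Big]^{1/2}+o(1).\tag{16}$$
Moreover, for $m\le S$, $K\ge1$ and $\alpha\le3/4$,
$$\sup_{\lambda\ge0}h_m(\lambda)\le\max_{\lambda\le K}h_m(\lambda)+CS^2K^{-1/2}.\tag{17}$$

**Lemma 9.** In Case 7, put $t=\alpha/n$. Let $1-x$ be the largest mass of $P$, and let $\lambda=nx$. Uniformly in $P$,
$$(\alpha-1)\sqrt{r(P)}=\big[\mathbb E(e^{-tN}-e^{-t\lambda})^2\big]^{1/2}+o\big(\sqrt{\rho(t)}\big).$$
Also $n\rho(t)\to\infty$.

## V. Proofs of the Upper Bounds

### A. Upper bound in Theorem 1

We show that $r(P)\le(1+o(1))\mathcal R$ for an arbitrary sequence of distributions $P$. Label the symbols so that $p_1$ is the largest mass.

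*Case 1.* By Lemma 5 and (13), $r(P)\le\beta^2+\Lambda^2/n\sim\beta^2$.

*Case 2.* The bias is negligible. If $a>1$, apply Lemmas 2 and 3. If $a\le1$, then $S$ is constant and $\Lambda=o(\sqrt n)$, so (14) with $K=1$ gives $\mathsf{Var}\,T(P_n)\le(V(S)+o(1))/n$.

*Case 3.* Pass to a subsequence to which Lemma 8 applies. Then $1\in J$. For any set $E$ of $m\ge1$ symbols, Cauchy–Schwarz and (17) with $K=n/S$ give
$$\Big(\sum_E\phi(\lambda_i)\Big)^2+\sum_Ev(\lambda_i)\le\frac1m\sum_Eh_m(\lambda_i)\le A(m)+o(1).$$
If $\alpha>1/2$, take $E=I$ and use $\sigma_J^2\le V(|J|)$ in (16).

If $\alpha\le1/2$, centering at $f'(p_1)$ instead of $\tau$ can only increase $\sigma_J^2$. By Lemma 12,
$$n^{2\alpha-1}\sigma_J^2\le\frac{\alpha^2}{(1-\alpha)^2}\sum_{J\setminus\{1\}}\lambda_j^{2\alpha-1}=\sum_{J\setminus\{1\}}v(\lambda_j)+o(1).$$
Now take $E=\{2,\dots,S\}$ and use $\phi\ge0$. This bounds the bracket in (16) by $A(S-1)+o(1)$.

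*Case 4.* Here $\lambda^*_\alpha$ is bounded and $n/S\to\infty$, so $\beta=\kappa_\alpha Sn^{-\alpha}$ for large $n$. Fix a threshold $K$ and put $k=|J|$, which is positive for large $n$. Lemmas 4 and 5 give
$$B(P)\le(1-k/S)\beta+eK^{\alpha-1}\beta.$$
By (12), the right side of (14) is $O(\sqrt S\,n^{-\alpha})=o(\beta)$.

If $\alpha>1/2$, then $\sigma_J^2\le V(k)$. If $\alpha\le1/2$, centering at $1/(1-\alpha)$ gives
$$\sigma_J^2/n\le\frac1n\sum_Jp_j^{2\alpha-1}\le Sn^{-2\alpha}=o(\beta^2).$$
Since $\mathcal R\ge(1-o(1))\beta^2$, in both situations $r(P)\le(1+CK^{\alpha-1}+o(1))\mathcal R$. Let $n\to\infty$ and then $K\to\infty$.

*Case 5.* With $K=1$, the right side of (14) is at most $n^{-2/3+o(1)}$. Hence $r(P)\le\beta^2+(1+o(1))V(S)/n$.

*Case 6.* Let $E=\{i:p_i>n^{-1/4}\}$ and $y=p_1^{1-\alpha}\sum_Ep_i^\alpha$. Then $y\le P(E)$, and $y\ge p_1$ unless $E$ is empty. Therefore
$$\frac{(\alpha-1)^2}{\alpha^2}\sigma^2(P)=\sum_ip_i^{2\alpha-1}-\Big(\sum_ip_i^\alpha\Big)^2\le p_1^{2\alpha-2}y(1-y)+o(1)\le y^{2\alpha-1}(1-y)+o(1).$$
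Each symbol of $E$ contributes at most $1/n$ to $n^{-\alpha}\sum_i\phi(\lambda_i)$. The other symbols have total mass at most $1-y$. Lemma 5 and Jensen's inequality thus give
$$B(P)\le\beta(1-y)+n^{-3/4}.$$
Apply Lemma 2 and take $x=1-y$ in Lemma 7.

*Case 7.* The bound follows from Lemma 9 and (8). ∎

### B. Upper bound in Theorem 2

The upper bound on the bias is Lemma 5. For (10), put $\varepsilon=n^{-1/4}\ln n$ and let $n$ be large. The choices $k=1$ and $k=2$, together with (15), show that $\mathcal R^H\ge c(\beta^2+1/n)$.

If $S\ge n^{2/3}$, then $\beta\ge n^{-1/3}/e$. Also $V(S)\le C(\Lambda^2+\beta^2)$ by (20) in Appendix B. Hence $\mathcal R^H=(1+O(\varepsilon))\beta^2$, and (13) gives $r(P)\le(1+O(\varepsilon))\beta^2$.

If $S<n^{2/3}$, then $\beta=\kappa S/n$. Use the threshold $K=1/\varepsilon$ and put $k=|J|\ge1$. Since $\phi\le\frac12+C\varepsilon$ on $(K,\infty)$,
$$B(P)\le\beta-(\kappa-\tfrac12)k/n+C\varepsilon\beta.$$
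The arithmetic–geometric mean inequality gives $S/n^2\le Cn^{-1/2}\mathcal R^H$. By (11), $\mathsf{Var}\,G\le C\varepsilon\mathcal R^H$ and $\mathsf{Var}\,D\le Cn^{-1/2}\mathcal R^H$. Since $G$ and $L$ are uncorrelated and $\sigma_J^2/n\le V(k)/n\le\mathcal R^H$, we obtain
$$\mathsf{Var}\,T(P_n)=\sigma_J^2/n+O(\varepsilon\mathcal R^H).\tag{18}$$
Adding the squared bias gives $r(P)\le(1+O(\varepsilon))\mathcal R^H$. ∎

## VI. Proofs of the Lower Bounds

For $Q\in\mathcal M_k$, let $P[\lambda,Q]$ denote the distribution that gives mass $\lambda/n$ to each of $S-k$ symbols and equals $qQ$ on the other $k$ symbols, where $q=1-(S-k)\lambda/n$.

### A. Lower bound in Theorem 1

*Case 1.* Apply Lemma 6 with $m=S$ and $M=n$, and set $p_i=\mu_i/n$. By Lemma 5 and (15), $B(P)\ge(1-\delta-o(1))\beta$. Let $\delta\to0$.

*Case 2.* If $a>1$, take a maximizer of $\sigma^2$ and use Lemma 2. If $a\le1$, take $P=Q_{S,x}$, where $x\in(0,1)$ maximizes $V(S,\cdot)$ for the order $a$. For large $n$, all symbols exceed the threshold $K=1$. Since $V(S,x)$ is jointly continuous in $(\alpha,x)$, (14) gives $\mathsf{Var}\,T(P_n)\sim V(S)/n$.

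*Case 3.* Let $k$ attain the maximum in $\mathcal R$. Along a subsequence, $k$ is constant. Choose $Q$ by part 3 of Lemma 3 with $\eta=n^{-1/6}$, or take $Q=(1)$ if $k=1$. Fix $K$, and let $\lambda$ maximize $h_{S-k}$ on $[0,K]$.

Lemma 8 applies to $P[\lambda,Q]$, with $J$ the $k$ symbols carrying $qQ$. By (17), the bracket in (16) is at least
$$A(S-k)-CS^2K^{-1/2}+(1-o(1))\,n^{2\alpha-1}V(k).$$
Let $n\to\infty$ and then $K\to\infty$.

*Case 4.* Let $k$ attain the maximum in Lemma 7, choose $Q$ as in Case 3, and take $P=P[\lambda_\alpha^*,Q]$. Then $q\to1$, and the last $k$ symbols have expected counts at least $qn^{1/6}$. Use a constant threshold that exceeds every $\lambda^*_\alpha$ along the sequence. Lemma 5 and (14) give
$$B(P)\ge(1-k/S)\beta-o(\beta),\qquad\mathsf{sd}\,T(P_n)\ge(1-o(1))\sqrt{V(k)/n}-o(\beta).$$
Hence $r(P)\ge(1-o(1))\mathcal R$.

*Case 5.* Apply Lemma 6 with $m=S-1$ and $M=n/2$, and take $P=(\frac12,\mu_1/n,\dots,\mu_m/n)$. By Lemmas 5 and 7,
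$$B(P)\ge(1-\delta-o(1))\beta-o(n^{-1/2}).$$
Use the threshold $1$. The set $J$ contains the symbol of mass $1/2$. Its other symbols have total mass $1/2-o(1)$, and each has mass at most $K(\delta)/S$. The variance between these two groups gives
$$\sigma_J^2\ge\big(\tfrac14-o(1)\big)\big[\ell(\tfrac12)-\ell(K(\delta)/S)\big]^2\sim\ell(1/S)^2/4.$$
Apply (14) and let $\delta\to0$.

*Case 6.* Let $x$ attain the maximum in Lemma 7, and replace it by $x\vee n^{-1/2}$. This does not decrease $\beta(x)$, and it changes the variance term by $o(1/n)$. Apply Lemma 6 with $m=S-1$ and $M=nx$, and take $P=(1-x,\mu_1/n,\dots,\mu_m/n)$. All masses except the first tend to zero uniformly. Hence
$$\sigma^2(P)=\frac{\alpha^2}{(\alpha-1)^2}x(1-x)^{2\alpha-1}+o(1),\qquad B(P)\ge(1-\delta-o(1))\beta(x)-8/n.$$
Apply Lemma 2 and let $\delta\to0$.

*Case 7.* By Lemma 13, values $\lambda>n/2$ contribute at most $10/n=o(\rho(t))$ to the supremum in (8). That supremum is therefore approached with $\lambda\le n/2$. Apply Lemma 9 to $P=(1-\lambda/n,\lambda/n,0,\dots,0)$.

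This completes the proof of Theorem 1. ∎

### B. Lower bound in Theorem 2

Give $S-1$ symbols the expected count $\frac nS\wedge\lambda^*$, and give the remaining mass to the last symbol. Lemma 5 yields $B(P)\ge\beta-9/n$. This proves the bias bound, and also (10) when $S\ge n^{2/3}$.

Now let $S<n^{2/3}$, and let $k$ attain the maximum in $\mathcal R^H$. If $k=1$, put $Q=(1)$. Otherwise let $Q=Q_{k,x}$ be the maximizer from part 1 of Lemma 3. We have
$$\sqrt{V(k,x)}\le\sqrt x\,\ln k+\sqrt{V(2,x)},\qquad V(k)\ge V(2)\vee V(k,\tfrac12)\ge c\ln^2k.$$
Since $V(2,x)\to0$ as $x\to0$, the maximizer $x$ is bounded below by an absolute constant.

In $P[\lambda^*,Q]$, the last $k$ symbols therefore have expected counts at least $cn^{1/3}$. They form the set $J$ for the threshold $1/\varepsilon$. Moreover $q=1-O(n^{-1/3})$ and $\sigma_J^2=qV(k)$. Lemmas 4 and 5 give
$$B(P)\ge\beta-(\kappa-\tfrac12)k/n-C\beta n^{-1/3}-8/n.$$
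Together with (18), this yields $r(P)\ge(1-O(\varepsilon))\mathcal R^H$. ∎

## Appendix A: Auxiliary Lemmas

**Lemma 10.** Let $g_1,\dots,g_S$ be real functions on $\{0,\dots,n\}$.

1. With $Y_i\sim\mathsf B(n-1,p_i)$,
$$\mathsf{Var}\sum_ig_i(X_i)\le n\sum_ip_i\,\mathbb E\big(g_i(Y_i+1)-g_i(Y_i)\big)^2.$$
2. If the $g_i$ are all nondecreasing or all nonincreasing, then $\mathsf{Var}\sum_ig_i(X_i)\le\sum_i\mathsf{Var}\,g_i(X_i)$.

*Proof.* The Efron–Stein inequality [13, Thm. 3.1] bounds the variance of a symmetric function of $n$ i.i.d. samples by $n$ times its expected conditional variance given the first $n-1$ samples. That conditional variance is at most the conditional second moment of the increment caused by the last sample. This proves part 1. Part 2 holds because multinomial counts are negatively associated [14], so all the covariances are nonpositive. ∎

**Lemma 11.** For $\alpha\le2$, $x>0$ and $y\ge0$, we have $0\le d(y,x)\le x^{\alpha-2}(y-x)^2$.

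*Proof.* By (4) we may take $x=1$. Then
$$d(y,1)=(y-1)^2\,\alpha\int_0^1(1-s)\big(1+s(y-1)\big)^{\alpha-2}ds.$$
The factor multiplying $(y-1)^2$ is nonincreasing in $y$ and equals $1$ at $y=0$. ∎

**Lemma 12.** We have $v(\lambda)\le4(\lambda\wedge1)$. For $\lambda\ge1$,
$$\Big|v(\lambda)-\frac{\gamma^2}{(1-\gamma)^2}\lambda^{2\gamma-1}\Big|\le C\lambda^{-1/2}.$$

*Proof.* First, $\mathbb EN^{2\gamma}\le\lambda$. The inequality $|y^\gamma-1|\le|y-1|$ also gives $\mathsf{Var}(N^\gamma)\le\lambda^{2\gamma-1}$. These two bounds prove the first claim. Next, with $d$ taken of order $\gamma$,
$$\frac{N^\gamma-\lambda^\gamma}{\gamma-1}=\frac{\gamma\lambda^{\gamma-1}}{\gamma-1}(N-\lambda)+d(N,\lambda).$$
For $\lambda\ge1$, the linear term has standard deviation $\frac\gamma{1-\gamma}\lambda^{\gamma-1/2}\le1$. By Lemma 11, the last term has $L^2$ norm at most $2\lambda^{\gamma-1}\le2\lambda^{-1/2}$. ∎

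**Lemma 13.** If $U$ is Poisson or binomial with mean $\lambda>0$, then $\mathbb E(e^{-tU}-e^{-t\lambda})^2\le5/\lambda$. Moreover, $\rho(t)\ge(1-e^{-t})/(2e)$, and $\rho(t)\sim t/(2e)$ as $t\to0$.

*Proof.* Use the mean value theorem on $\{U\ge\lambda/2\}$ and Chebyshev's inequality on the complement. This gives the bound $t^2\lambda e^{-t\lambda}+4/\lambda\le5/\lambda$.

With $u=1-e^{-t}$, we have $\mathsf{Var}(e^{-tN})=e^{-2\lambda u}(e^{\lambda u^2}-1)$. At $\lambda=1/(2u)$ this is at least $u/(2e)$.

Finally, fix $K$ and let $t\to0$. For $t\lambda>K$, the mean square is at most $5t/K$. For $t\lambda\le K$, the variance is $(1+o(1))\lambda u^2e^{-2\lambda u}\le(1+o(1))t/(2e)$, and the bias is at most $\lambda(t-u)\le Kt/2$. Take $K$ large. ∎

## Appendix B: Proofs of the Main Lemmas

### A. Proof of Lemma 1

The decomposition follows from $\sum_i(\hat p_i-p_i)=0$. The variable $L$ is an average of $n$ independent centered variables, each with variance $\sigma_J^2$. Given $(X_i)_{i\in I}$, the conditional means of the $X_j$ with $j\in J$ are proportional to $p_j$. Thus $L$ has conditional mean zero, and $\mathbb E[GL]=0$.

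By convexity, $\tau$ and the slopes of $f$ between consecutive multiples of $1/n$ all lie in $[nf(1/n),f'(1)]=[1-\Lambda,1]$. Part 1 of Lemma 10 now gives the bound on $\mathsf{Var}\,G$.

Split $d(\cdot,p_j)$ at $p_j$ into a nonincreasing part and a nondecreasing part, with disjoint supports. Part 2 of Lemma 10 gives the first bound on $\mathsf{Var}\,D$. The second follows from (4), Lemma 11, and $\mathbb E(X_j-\lambda_j)^4\le4\lambda_j^2$. ∎

### B. Proof of Lemma 2

The linear part $\sum_if'(p_i)(\hat p_i-p_i)$ has variance $\sigma^2(P)/n$, and $\sigma$ is uniformly bounded. The functions $f'$ have a common bounded modulus of continuity $\omega$ on $[0,1]$. Part 1 of Lemma 10 gives
$$\mathsf{Var}\sum_id(\hat p_i,p_i)\le\frac1n\sum_ip_i\,\mathbb E\,\omega\big(|Y_i/n-p_i|+1/n\big)^2.$$
This is $o(1/n)$ uniformly, because $\mathbb E(Y_i/n-p_i)^2\le C/n$. ∎

### C. Proof of Lemma 3

1) Since $\alpha>1/2$, the function $\sigma^2$ is continuous on the simplex, so it has a maximizer. We have $p\ell'(p)=(\alpha-1)\ell(p)+\alpha$. On the support of the maximizer, the Lagrange condition is therefore one quadratic equation in $\ell(p_i)$, with leading coefficient $2\alpha-1\ne0$. So the positive masses take at most two values. They take exactly two, since the maximum is positive.

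Write these values as $(1-x)/k_1>x/k_2$, with multiplicities $k_1$ and $k_2$. Then
$$\sigma^2=x(1-x)\big[\ell((1-x)/k_1)-\ell(x/k_2)\big]^2\le V(k,x),$$
because $\ell$ is increasing. Also $1-x>x/(k-1)$, which gives $x\le1-1/k$.

2) The bound $|\ell(x)|\le4x^{-1/2}$ on $(0,1]$ gives $V(2)\le16$. The bound $\ell(\frac34)-\ell(\frac14)\ge\frac14$ gives $V(2)\ge c$. The displayed inequality follows from $\ell(\frac x{k-1})=x^{\alpha-1}\ell(\frac1{k-1})+\ell(x)$.

3) Let $x$ be the maximizer from part 1, and take $Q=Q_{k,x\vee\eta}$. Only the case $x<\eta$ needs an argument. Put $W=\frac{\alpha^2}{(1-\alpha)^2}(k-1)^{2-2\alpha}\eta^{2\alpha-1}$. Then $V(k,x)\le W$, whereas
$$V(k,\eta)=W(1-\eta)\Big[1-\Big(\frac{\eta}{(1-\eta)(k-1)}\Big)^{1-\alpha}\Big]^2.\qquad∎$$

### D. Proof of Lemma 4

1) We have $\phi(\lambda)=\mathbb E\,d(N,\lambda)$. The event $N=0$ gives $\phi(1)\ge1/e$, and Lemma 11 gives $\phi(\lambda)\le\lambda^{\alpha-1}$. Lemma 11 also gives $y-1\le f(y)\le y(y-1)$. Hence $\phi(\lambda)\le\lambda^2+1-\lambda\le1$ for $\lambda\le1$.

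Next,
$$\Big|d(y,1)-\tfrac\alpha2(y-1)^2-\tfrac{\alpha(\alpha-2)}6(y-1)^3\Big|\le C(y-1)^4\qquad(y\ge0).$$
This follows from Taylor's theorem when $|y-1|\le1/2$, and from Lemma 11 otherwise. Substitute $y=N/\lambda$, and use the Poisson central moments $\lambda$, $\lambda$ and $3\lambda^2+\lambda$.

2) We have $(\alpha-1)\phi(\lambda)/\lambda=\mathbb E(N+1)^{\alpha-1}-\lambda^{\alpha-1}\le(\lambda+1)^{\alpha-1}-\lambda^{\alpha-1}\le1$. The middle expression tends to $1$ as $\lambda\to0$.

3) We use the variation-diminishing property of the Laplace transform [15] in an elementary form. Let $\Delta$ be the forward difference. Then
$$\phi''(\lambda)=\mathbb E\Delta^2f(N)-f''(\lambda),\qquad f''(x)=\frac\alpha{\Gamma(2-\alpha)}\int_0^\infty t^{1-\alpha}e^{-tx}dt.$$
Integrating twice gives
$$\Delta^2f(j)=\frac\alpha{\Gamma(2-\alpha)}\int_0^\infty t^{-1-\alpha}(1-e^{-t})^2e^{-tj}dt.$$
Take expectations and substitute $u=1-e^{-t}$. With $g(u)=e^t(u/t)^{1+\alpha}$, we obtain
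$$\frac{\Gamma(2-\alpha)}\alpha\,e^\lambda\phi''(\lambda)=\int_0^1e^{\lambda(1-u)}u^{1-\alpha}(g(u)-1)\,du-\int_1^\infty e^{-\lambda(u-1)}u^{1-\alpha}du.$$
For $\alpha\le1$,
$$g(u)\ge e^t(u/t)^2=\Big(\frac{\sinh(t/2)}{t/2}\Big)^2>1.$$
Hence $e^\lambda\phi''(\lambda)$ is strictly increasing and tends to infinity.

So $\phi$ is strictly concave on some interval $[0,\lambda_0]$ and strictly convex on $[\lambda_0,\infty)$. Being bounded, it is strictly decreasing on the second interval. Since $\phi(0)=0<\phi(1)$, we have $\lambda_0>0$, and the stated shape follows.

For $\alpha=1$, $\phi$ decreases to $1/2$, so $\kappa>1/2$. For $\alpha<1$, the bound on $\lambda^*_\alpha$ follows from $1/e\le\phi(\lambda^*_\alpha)\le(1\vee\lambda^*_\alpha)^{\alpha-1}$. ∎

### E. Proof of Lemma 5

By (4), $B(P)=n^{-\alpha}\sum_i[\mathbb Ef(X_i)-f(\lambda_i)]$. Fix a symbol with mass $p>0$ and put $\lambda=np$. Replace the $n$ Bernoulli summands of its count, one at a time, by Poisson variables of mean $p$.

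By Lemma 11,
$$0\le\Delta^2f(j)=d(j,j+1)+d(j+2,j+1)\le2(j+1)^{\alpha-2}.$$
Let $\pi$ be Poisson and $\xi$ be Bernoulli, both with mean $p$. For each integer $j\ge0$,
$$\mathbb Ef(j+\pi)-\mathbb Ef(j+\xi)=\mathbb E\sum_{i=0}^{\pi-2}(\pi-1-i)\Delta^2f(j+i)\in\big[0,\ p^2(j+1)^{\alpha-2}\big].$$

The sum $W$ of the other $n-1$ summands satisfies $\mathbb E(1-u)^W\le e^{-\lambda u/2}$ for $0\le u\le1$. Hence
$$\mathbb E(W+1)^{-2}\le2\int_0^1u\,\mathbb E(1-u)^Wdu\le8/\lambda^2.$$
Jensen's inequality then gives $\mathbb E(W+1)^{\alpha-2}\le1\wedge8\lambda^{\alpha-2}$. Summing over the $n$ replacements,
$$0\le\mathbb Ef(N)-\mathbb Ef(X_i)\le\frac8n(\lambda^2\wedge\lambda^\alpha).$$
Finally sum over the symbols. Use $\lambda^2\wedge\lambda^\alpha\le\lambda$ if $\alpha\le1$, and $\sum_i\lambda_i^\alpha\le n^\alpha$ if $\alpha>1$. ∎

### F. Proof of Lemma 6

Put $\mu=M/m$, $\nu=1\vee\mu$ and $m'=m-\lceil\delta m/4\rceil$. We choose $m'$ values with sum at most $m'\mu$. The other $m-m'$ values share the remainder equally. Each of them is at most $4\mu/\delta$ and contributes a nonnegative amount.

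If $\alpha\le1$, take all $m'$ values equal to $\mu\wedge\lambda^*_\alpha$.

If $\alpha>1$, Lemma 4 gives $\bar\phi(\mu)\ge c\mu\nu^{\alpha-2}$. Choose a law on two points $y_1,y_2$, with weights $\theta_1,\theta_2$ and mean $\mu$, such that $\sum_i\theta_i\phi(y_i)\ge(1-\delta/4)\bar\phi(\mu)$. Move to zero any point exceeding $K\nu$. This loses at most
$$\mu(K\nu)^{\alpha-2}\le CK^{-1/4}\bar\phi(\mu).$$
Now take $\lfloor\theta_im'\rfloor$ copies of $y_i$, and zeros for the rest. Rounding loses at most $2(K\nu)^{\alpha-1}$ from the sum. This is at most $CK^{-1}m\bar\phi(\mu)$, because $m\bar\phi(\mu)\ge c(m\wedge M)\nu^{\alpha-1}$.

Since $m'/m\ge1-\delta/4-K^{-2}$, a sufficiently large $K$ works in both situations. ∎

### G. Proof of Lemma 7

For $\alpha\le1$, we have $\max_{\lambda\le n/S}\phi(\lambda)=\bar\phi(n/S)$. Lemma 12 and (15) therefore give
$$n^{-2\alpha}A(S-k)=(1-k/S)^2\beta^2+O\big(\beta^2/(S\wedge n)\big).\tag{19}$$
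This proves Case 4. In Case 3 the formula is the definition, and $A(S-1)\ge\phi(1)^2\ge e^{-2}$ for $n\ge S$.

*Case 1.* We have $\Lambda\le n^{1-\alpha+o(1)}$ and $\beta\ge n^{2/3-\alpha}/e$, so $\Lambda^2/n=o(\beta^2)$. If $S>n$, take $P$ uniform. Since $P_n$ has at most $n$ atoms, convexity gives $T(P_n)\ge nf(1/n)$. Hence
$$\beta\ge B(P)\ge nf(1/n)-Sf(1/S)=\int_n^Su^{-\alpha}du.$$
Thus $|\ell(1/S)|\le2(\Lambda+\beta)$ for every $S$. For $1/2<\alpha\le2$, Lemma 3 now gives
$$V(S)\le C(\Lambda^2+\beta^2).\tag{20}$$
So the variance terms are $o(\beta^2)$. Taking $k=1$ or $x=1$ shows that $\mathcal R\sim\beta^2$.

*Case 2.* The quantity $V(S)\ge V(2)$ is bounded away from zero. If $\alpha<2$, then $\beta=o(n^{-1/2})$ by (15), and (19) handles $A$ when $\alpha\le1$. If $\alpha\ge2$, then $f''\le\alpha$ gives $B(P)\le\alpha/(2n)$, and Lemma 13 gives $\mathcal R\sim V(S)/n$.

*Case 5.* By (4), $|\ell(1/S)|\to\infty$, and $\ell(t/S)\sim\ell(1/S)$ uniformly for $t$ in compact subsets of $(0,\infty)$. Since $w_\alpha\to1/4$, Lemma 3 shows that $V(S)$, $V(S,\frac12)$ and $V(\lceil\delta S\rceil)$ are all asymptotic to $\ell(1/S)^2/4$, for each fixed $\delta\in(0,1)$.

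By Lemma 4, there is a $K$ such that $\phi(\lambda/4)\ge(1-\delta)\phi(\lambda)$ for $\lambda>K$ and $\alpha$ near $1$. Given a two-point law with mean $\mu\ge4K$, divide by $4$ each point exceeding $K$. The new mean is at most $\mu/2$. Hence $\bar\phi(\mu/2)\ge(1-\delta)\bar\phi(\mu)$, which proves $\beta(1/2)\sim\beta$.

The upper bound on $\mathcal R$ is now immediate. For the lower bound, take $x=1/2$ if $\alpha>1$. If $\alpha\le1$, take $k=\lceil\delta S\rceil$ in (19) and let $\delta\to0$.

*Cases 6 and 7.* For $\alpha>1$,
$$V(S,x)=\frac{\alpha^2}{(\alpha-1)^2}\,x(1-x)\Big[(1-x)^{\alpha-1}-\Big(\frac x{S-1}\Big)^{\alpha-1}\Big]^2.$$
In Case 6 the last power tends to zero uniformly in $x$. In Case 7 we may restrict to $x\le1-1/S$, where that power is at most $2^{1-\alpha}$. Hence $V(S)\sim w_\alpha\sim1/(2e\alpha)$ in Case 7.

In Cases 5 and 6, $n\mathcal R\ge V(2)\ge c$. ∎

### H. Proof of Lemma 8

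Use Lemma 1. By (11), $n^\alpha D\to0$ in $L^2$. Also $\mathbb E(G+L)^2=\mathbb EG^2+\sigma_J^2/n$, and
$$n^\alpha G=\sum_I\frac{X_i^\alpha-\lambda_i^\alpha}{\alpha-1}-\tau'\sum_I(X_i-\lambda_i).$$
Here $\tau'$ is an average of the numbers $\frac\alpha{\alpha-1}\lambda_j^{\alpha-1}$ over $j\in J$, so $\tau'\to0$.

By the Poisson limit theorem, $(X_i)_{i\in I}$ is within total variation distance $o(1)$ of independent Poisson variables $N_i$ with the same means. Fourth moments are bounded under both laws. Hence
$$n^{2\alpha}\mathbb EG^2=\Big(\sum_I\phi(\lambda_i)\Big)^2+\sum_I\frac{\mathsf{Var}(N_i^\alpha)}{(1-\alpha)^2}+o(1).$$
Since $\alpha-\gamma\to0$ and the $\lambda_i$ are bounded, the last sum equals $\sum_Iv(\lambda_i)+o(1)$. This proves (16).

For $\lambda\ge K$, Lemmas 4 and 12 give
$$h_m(\lambda)=m\frac{\gamma^2}{(1-\gamma)^2}\lambda^{2\gamma-1}+O(S^2K^{-1/2}).$$
The main term is nonincreasing in $\lambda$, which proves (17). ∎

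### I. Proof of Lemma 9

Put $s=\alpha\wedge n$, so that $s\to\infty$ and $t\wedge1=s/n$. Lemma 13 gives $\rho(t)\ge cs/n$. It therefore suffices to approximate $F_\alpha(P_n)-F_\alpha(P)$ with errors of mean square $o(s/n)$.

Let $p_1=1-x$ be the largest mass, and put $W=\sum_{i\ge2}(\hat p_i^\alpha-p_i^\alpha)$. If $\|P_n-P\|_2\le1/4$, then $\hat p_i\vee p_i\le3/4$ for $i\ge2$. The mean value theorem and Cauchy–Schwarz then give
$$|W|\le2\alpha(3/4)^{\alpha-2}\|P_n-P\|_2.$$
Otherwise $|W|\le1\le4\|P_n-P\|_2$. Hence $\mathbb EW^2\le C/n$.

For $b\ge1$ and $0\le y\le1$, we have $0\le e^{-by}-(1-y)^b\le by^2e^{-by}$. It follows that $e^{-\alpha y}-(1-y)^\alpha$ has derivative bounded by $C$ on $[0,1]$. With $X=n-X_1\sim\mathsf B(n,x)$, we may thus replace $\hat p_1^\alpha-p_1^\alpha$ by $e^{-tX}-e^{-t\lambda}$, with mean square error at most $C/n$.

It remains to replace $X$ by $N$. If $x>s^{-2/3}$, then both mean squares are at most $5s^{2/3}/n$, by Lemma 13.

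If $x\le s^{-2/3}$, couple each Bernoulli summand $\xi$ with a Poisson variable $\pi$ of mean $x$, so that $\xi=1$ whenever $\pi\ge1$. Then $\mathbb E(\pi-\xi)^2\le2x^2$. The differences are independent and centered, so $\mathbb E(X-N)^2\le2nx^2$. Since $X$ and $N$ are nonnegative integers,
$$\mathbb E(e^{-tX}-e^{-tN})^2\le(t\wedge1)^2\cdot2nx^2\le2s^{2/3}/n.\qquad∎$$

## Appendix C: Proofs of the Corollaries

*Corollary 1.* For $\alpha<1$, use (19) and $(1-\alpha)\beta=b_\alpha Sn^{-\alpha}$. If also $\alpha>1/2$, Lemma 3 gives
$$(1-\alpha)^2V(k)=\alpha^2w_\alpha k^{2-2\alpha}+o(S^{2-2\alpha})$$
uniformly in $k\le S$. Put $\theta=k/S$.

For $1<\alpha\le3/2$, Lemma 4 gives $|\phi(\lambda)-\frac\alpha2\lambda^{\alpha-1}|\le C$ for all $\lambda$. The same bound holds for $\bar\phi$, because $\lambda^{\alpha-1}$ is concave. Hence, uniformly in $x$,
$$\beta(x)=\big(\tfrac\alpha2x^{\alpha-1}+o(1)\big)S^{2-\alpha}/n.$$
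Apply Case 6 of Lemma 7. At $\alpha=3/2$ the bias term is $O(S/n^2)=o(1/n)$. For $\alpha>3/2$, apply Case 2. ∎

*Corollary 2.* The risk is nondecreasing in $S$, and (9) is uniform in $S$. We may therefore let $S\to\infty$ in $\mathcal R$ first. For $\alpha>3/2$, the claim follows from Case 2 of Lemma 7. For $\alpha\le3/2$, part 2 of Lemma 4 gives
$$(\alpha-1)^2\mathcal R\to\max_x\big\{x^2n^{2-2\alpha}+\alpha^2x(1-x)^{2\alpha-1}/n\big\}.$$
If $\alpha<3/2$, the first term dominates. If $\alpha=3/2$, the function $x^2+\frac94x(1-x)^2$ has positive derivative $\frac94-7x+\frac{27}4x^2$, so its maximum on $[0,1]$ is $1$. ∎

*Corollary 3.* Apply Theorem 1 with Cases 1, 2 and 5 of Lemma 7, using (20) in Case 1. By Lemma 3, $V(S)\sim\frac14\ln^2S$ as $S\to\infty$. ∎

*Corollary 4.* Put $b=\max\{z,\kappa-z\}$. The bias of the estimator is $z(S-1)/n-B(P)$, whose absolute value is at most $(bS+z)/n$. Its variance is that of the MLE. This variance is at most $(1+o(1))V(S)/n$ if $S<n^{2/3}$, and it is $o(S^2/n^2)$ otherwise. This proves the upper bound.

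For constant $S$, the lower bound is that of Case 2. For $S\to\infty$, let $Q=Q_{k,1/2}$ with $k=\lceil\delta S\rceil$. By Lemma 5, the distribution $P[0,Q]$ has $B\le k/n$, and $P[\lambda^*,Q]$ has $B\ge((S-k)\kappa-8)/n$. Under one of the two, the estimator therefore has absolute bias at least $(b-\delta-o(1))S/n$.

If $S<n^{2/3}$, then under both distributions the variance is $(1+o(1))V(S)/n$, by (14). Otherwise $V(S)/n$ is negligible. Let $\delta\to0$. ∎
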